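# Power boundedness and similarity to a contraction for generalized Foguel–Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize all pairs $(f,\varphi)$ for which the generalized Foguel–Hankel operator $\Gamma_{f,\varphi}$ of Chalmoukis and Marano is power bounded, and show that power boundedness is always equivalent to the Kreiss condition. We prove, in a stronger form, their conjecture that $f'\in BMOA$ implies similarity to a contraction for every $\varphi$. We also characterize polynomial boundedness and similarity to a contraction when $\varphi$ is a one-component inner function, and when the Hankel matrix is positive.

## 1. Introduction

Let $f\in BMOA$, and let $X$ be the Hankel operator on $H^2$ with matrix $(\hat f(i+j))_{i,j\ge0}$. Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic, and write $\tilde g(z)=\overline{g(\bar z)}$. Chalmoukis and Marano [7] introduced the operator
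$$\Gamma=\Gamma_{f,\varphi}=\begin{pmatrix}M_{\tilde\varphi}^*&X\\0&M_\varphi\end{pmatrix}\quad\text{on }H^2\oplus H^2 .$$
Each of the following properties implies the next: similarity to a contraction, polynomial boundedness, power boundedness, and the Kreiss condition $\sup_{|\lambda|>1}(|\lambda|-1)\|(\lambda-\Gamma)^{-1}\|<\infty$.

### Previous results

For $\varphi(z)=z$, Peller [13] proved that $\Gamma$ is power bounded if and only if $f'$ belongs to the Bloch space $\mathcal B$. By work of Peller, Bourgain [5], and Aleksandrov and Peller [2], polynomial boundedness and similarity to a contraction are then both equivalent to $f'\in BMOA$. Other block matrices with shifts on the diagonal are treated in [9].

To my knowledge, the best results on $\Gamma_{f,\varphi}$ are those of [7]:

* For $\varphi(z)=z$, the Kreiss condition implies $f'\in\mathcal B$.
* If $f'\in\mathcal B$, then $\Gamma$ is power bounded for every $\varphi$. The converse holds for $\varphi=z^m$ but not in general.
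* If $X$ is the Hilbert matrix, all four properties are equivalent to $\limsup_{r\to1^-}|\varphi(r)|<1$.

That paper leaves the following problems open.

1. Characterize the pairs for which $\Gamma$ satisfies the Kreiss condition, is power bounded, or is polynomially bounded.
2. Can $\Gamma$ satisfy the Kreiss condition without being power bounded?
3. Does $f'\in BMOA$ imply similarity to a contraction for every $\varphi$, as conjectured there? Is $V_\varphi p(z)=\int_0^zp'(\varphi(t))\,dt$ always bounded from $H^\infty$ to $BMOA$?
4. Is $f'\in\mathcal B$ necessary for power boundedness when $\varphi$ is a finite Blaschke product? What happens for singular inner functions?

### New results

Let $dA$ be normalized area measure and $\omega_a$ harmonic measure on $\mathbb T$ at $a\in\mathbb D$. Put
$$F(z)=z\tilde f(z),\qquad \rho=1-|\varphi|^2,\qquad d\mu_F=|F''(z)|^2(1-|z|^2)^3\,dA .$$
On $\mathbb T$ we use radial limits, with $\rho=0$ on the null set where they do not exist. The Carleson norm of a positive measure $\sigma$ on $\overline{\mathbb D}$ is
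$$\|\sigma\|_C=\sup_{\zeta\in\mathbb T,\ r>0}\sigma(B(\zeta,r))/r,$$
where $B(\zeta,r)$ is the closed disc. We call $\sigma$ Carleson if this norm is finite.

**Theorem 1.** *For every pair $(f,\varphi)$ the following are equivalent.*

(a) *$\Gamma$ is power bounded.*

(b) *$\Gamma$ satisfies the Kreiss condition.*

(c) $\displaystyle \sup_{a\in\mathbb D}\ \inf_{g\in H^1}\int_{\mathbb T}|\bar F-g|\,\frac{1-|\varphi(a)|^2}{|1-\overline{\varphi(a)}\varphi|^2}\,d\omega_a<\infty .$

(d) *There is a complex measure $\nu$ on $\overline{\mathbb D}$ such that $\hat f(n)=\int z^n\,d\nu$ for all $n\ge0$ and*
$$\big\|\mathbf 1_{\{\rho\le t\}}|\nu|\big\|_C\le Ct\qquad(t>0).$$

**Theorem 2.** *Let $\varphi$ be arbitrary.*

(a) *If $\|\mathbf 1_{\{\rho\le t\}}\mu_F\|_C\le Ct^2$ for all $t>0$, then $\Gamma$ is power bounded. This hypothesis holds whenever $f'\in\mathcal B$.*

(b) *If $\rho^{-2}\mu_F$ is Carleson, then $\Gamma$ is similar to a contraction. This hypothesis holds whenever $f'\in BMOA$.*

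(c) *$V_\varphi:H^\infty\to BMOA$ is bounded.*

An inner function $\varphi$ is *one-component* if $\{|\varphi|<c\}$ is connected for some $c\in(0,1)$. Examples are the finite Blaschke products and $\exp(-\frac{1+z}{1-z})$.

**Theorem 3.** *Let $\varphi$ be a one-component inner function.*

(a) *$\Gamma$ is power bounded if and only if $(1-|z|^2)^2|F''(z)|\le C\rho(z)$ on $\mathbb D$.*

(b) *$\Gamma$ is polynomially bounded if and only if it is similar to a contraction, if and only if $\rho^{-2}\mu_F$ is Carleson.*

For $\varphi=\exp(-\frac{1+z}{1-z})$ we have $\rho\asymp\min\{1,(1-|z|)/|1-z|^2\}$. So in this case power boundedness means that $(1-|z|)|1-z|^2|F''|$ is bounded, and similarity to a contraction means that $(1-|z|)|1-z|^4|F''|^2dA$ is Carleson.

**Theorem 4.** *Let $\varphi$ be arbitrary, and suppose that $\hat f(n)=\int x^n\,d\mu(x)$ for a positive measure $\mu$ on $(-1,1)$. Then each of the four properties holds if and only if $\rho^{-1}\mu$ is Carleson.*

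Every bounded positive Hankel matrix has this form [15]. Lebesgue measure on $(0,1)$ gives the Hilbert matrix theorem of [7].

**Corollary 5.** *Power boundedness of $\Gamma_{f,\varphi}$ implies $f'\in\mathcal B$ for all $f\in BMOA$ if and only if $\varphi$ is a finite Blaschke product.*

These results settle Problems 2 and 3, the Kreiss and power bounded parts of Problem 1, and the first question of Problem 4. Theorem 1 also covers every singular inner function. I do not characterize polynomial boundedness for all pairs. Outside the classes in Theorems 3 and 4, I do not know whether it implies similarity to a contraction.

## 2. Preliminaries

Standard facts about Hardy spaces can be found in [11]. Implied constants may depend on $f$ and $\varphi$.

The functional $L(h)=\sum\hat f(n)\hat h(n)$ extends boundedly to $H^1$, and $\langle Xu,\tilde v\rangle=L(uv)$. By Nehari's theorem we can fix a bounded Borel function $\beta$ on $\mathbb T$ with $\beta-\bar F\in H^2$. Then, for $g\in H^\infty$,
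$$L(h)=\frac1{2\pi i}\oint_{\mathbb T}\beta h\,d\zeta,\qquad \|XM_g\|=\sup_{\|h\|_1\le1}|L(gh)|=\operatorname{dist}_{L^\infty}(\beta g,H^\infty).\tag{1}$$

Since $M_{\tilde\varphi}^*X=XM_\varphi$, the upper right entry of $p(\Gamma)$ is $XM_{p'\circ\varphi}$ for $p$ holomorphic near $\overline{\mathbb D}$. The diagonal entries are functions of contractions. By von Neumann's inequality:

* $\Gamma$ is power bounded if and only if $\sup_n n\|XM_\varphi^n\|<\infty$.
* $\Gamma$ is polynomially bounded if and only if $|L(p'(\varphi)h)|\le C\|p\|_\infty\|h\|_1$ for all polynomials $p$ and all $h\in H^1$.

Paulsen's theorem [12] says that completely polynomially bounded operators are similar to contractions. Hence $\Gamma$ is similar to a contraction if
$$|L(P'(\varphi)u\cdot v)|\le C\|P\|_\infty\|u\|_2\|v\|_2\tag{2}$$
for all $N\times N$ matrix polynomials $P$ and all $\mathbb C^N$-valued polynomials $u,v$, with $C$ independent of $N$. Here $x\cdot y=\sum x_iy_i$.

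Carleson's theorem gives $\int|h|^p\,d\sigma\le C\|\sigma\|_C\|h\|_p^p$ for $h\in H^p$, $p=1,2$. For $p=2$ it holds for vector functions with the same constant, by summing over coordinates. A holomorphic function $g$ is in $BMOA$ if and only if $|g'|^2(1-|z|^2)dA$ is Carleson, if and only if $|g''|^2(1-|z|^2)^3dA$ is Carleson. In particular, $\mu_F$ is Carleson.

The Schwarz–Pick lemma gives
$$\rho(z)\ge\frac{1-|\varphi(0)|}{1+|\varphi(0)|}(1-|z|^2),\qquad \rho\,\|P'(\varphi)\|\le\|P\|_\infty .\tag{3}$$
Since $|\varphi|^n\le e^{-n\rho/2}=\int_0^\infty\mathbf 1_{\{\rho\le t\}}\frac n2e^{-nt/2}dt$, we have, for $j=1,2$,
$$\|\mathbf 1_{\{\rho\le t\}}\sigma\|_C\lesssim t^j\ \ (t>0)\quad\Longrightarrow\quad\big\||\varphi|^n\sigma\big\|_C\lesssim n^{-j}.\tag{4}$$

For $a\in\mathbb D$ define
$$\kappa_a=\Big(\frac{\rho(a)}{1-\overline{\varphi(a)}\varphi}\Big)^2 .$$
This function is invertible in $H^\infty$, with $|\kappa_a|\le4$ and $\kappa_a(a)=1$.

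Let $d(\lambda,\alpha)=|\lambda-\alpha|/|1-\bar\lambda\alpha|$. If $d(\lambda,\alpha)\le\frac12$, then the inequality $|1-\bar\lambda\alpha|\le1-|\lambda|^2+|\lambda-\alpha|$ gives $|\lambda-\alpha|\le1-|\lambda|^2$. Hence $1-|\alpha|^2\le3(1-|\lambda|^2)$, and $|1-\bar\alpha\xi|\le3|1-\bar\lambda\xi|$ for $|\xi|\le1$. By symmetry,
$$d(\varphi(z),\varphi(a))\le\tfrac12\ \Longrightarrow\ \tfrac13\le\frac{\rho(z)}{\rho(a)}\le3,\quad |\kappa_z|\le81|\kappa_a|,\quad|\kappa_a(z)|\ge\tfrac14 .\tag{5}$$

## 3. Proof of Theorem 1

**(d)⇒(a).** By density and Carleson's theorem, $L(h)=\int h\,d\nu$ on $H^1$. Now (4) gives $|L(\varphi^nh)|\lesssim\|h\|_1/n$.

**(a)⇒(b).** This follows from the Neumann series.

**(b)⇒(c).** The Kreiss condition says that $\|(1-\bar\alpha\Gamma)^{-1}\|\le C/(1-|\alpha|)$ for $\alpha\in\mathbb D$. The upper right entry of this resolvent is $\bar\alpha XM_{(1-\bar\alpha\varphi)^{-2}}$. Taking $\alpha=\varphi(a)$ gives
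$$\|XM_{\kappa_a}\|\lesssim\rho(a)\qquad(a\in\mathbb D),\tag{6}$$
the case $|\varphi(a)|\le\frac12$ being trivial. By (1) and the invertibility of $\kappa_a$, there is $g\in H^\infty$ with $\|(\beta-g)\kappa_a\|_\infty\lesssim\rho(a)$. This implies (c).

**(c)⇒(d).** For constant $\varphi$ this is a form of Carleson's representation of $BMO$ functions by Carleson measures [6]. We use Brownian stopping times in the spirit of Varopoulos [14], applied to an extension of $\beta$ with a weight of Berndtsson–Andersson type [4].

*Step 1: a nearly holomorphic extension of $\beta$.* By (c), there is $K$ such that for each $a$ some polynomial $g_a$ with coefficients in $\mathbb Q+i\mathbb Q$ satisfies
$$U_a(a)<K\rho(a),\qquad\text{where }U_a(z)=\int|\beta-g_a||\kappa_a|\,d\omega_z .$$
Take the first such polynomial in a fixed enumeration. For a fixed polynomial the condition is open in $a$, so $a\mapsto g_a$ is Borel.

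Define $\Psi(z)=\int\beta\kappa_z\,d\omega_z$ on $\mathbb D$, and $\Psi=\beta$ on $\mathbb T$. This function is bounded, and it is continuous in $\mathbb D$. For every polynomial $g$ we have $\int g\kappa_z\,d\omega_z=g(z)$. So (5) gives
$$|\Psi(z)-g_a(z)|\le81\,U_a(z)\qquad\text{if }d(\varphi(z),\varphi(a))\le\tfrac12 .\tag{7}$$

Let $Z_s$ be planar Brownian motion started at $0$ and stopped at its exit time $T$ from $\mathbb D$. The Poisson integral of a bounded Borel function $b$, evaluated along $Z_s$, is a continuous bounded martingale with terminal value $b(Z_T)$; see [10]. Apply this to $b=|\beta-c|$ for all $c\in\mathbb Q+i\mathbb Q$. Since $|\Psi(z)-c|\le4\int|\beta-c|\,d\omega_z$, we conclude that $\Psi(Z_s)$ is almost surely continuous on $[0,T]$. The same is true of $\varphi(Z_s)$.

*Step 2: stopping times.* Set $\tau_0=0$, $z_k=Z_{\tau_k}$ and $A_k=\{\tau_k<T\}$. On $A_k$, let $\tau_{k+1}$ be the first $s\in(\tau_k,T)$ at which
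$$\text{(I)}\ \ d(\varphi(Z_s),\varphi(z_k))=\tfrac12\qquad\text{or}\qquad\text{(II)}\ \ |\Psi(Z_s)-g_{z_k}(Z_s)|=162K\rho(z_k).$$
If there is no such $s$, or if $A_k$ fails, put $\tau_{k+1}=T$. Write $\mathbb E_k$ and $\mathbb P_k$ for conditioning at time $\tau_k$.

On $A_k$ put $e_k=(\Psi-g_{z_k})(z_k)$ and $e_k'=(\Psi-g_{z_k})(z_{k+1})$. By (5), (7) and continuity,
$$|e_k|,\,|e_k'|\le162K\rho(z_k),\qquad\rho(z_k)\le3\rho(z_{k+1}).\tag{8}$$

If the step ends by (II), then $U_{z_k}(z_{k+1})\ge2K\rho(z_k)$ by (7). On the other hand, $\mathbb E_kU_{z_k}(z_{k+1})=U_{z_k}(z_k)<K\rho(z_k)$. By Markov's inequality,
$$\mathbb P_k(\text{the step ends by (I)})+\mathbb P_k(A_k\setminus A_{k+1})\ge\tfrac12\quad\text{on }A_k.\tag{9}$$

*Step 3: counting steps.* For $0<t\le1$ let $E_k(t)=A_k\cap\{t/2<\rho(z_k)\le t\}$. We claim that, with an absolute constant $C$,
$$\mathbb E_j\sum_{k\ge j}\mathbf 1_{E_k(t)}\le C\qquad(j\ge0).\tag{10}$$

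Let $W(\lambda)=(1-|\lambda|^2)/(t+1-|\lambda|^2)$. Then $0\le W\le1$ on $\overline{\mathbb D}$, and
$$\partial\bar\partial W=-\frac{t(t+1+|\lambda|^2)}{(t+1-|\lambda|^2)^3}.$$
This is negative everywhere, and at most $-1/(64t^2)$ where $1-|\lambda|^2\le3t$. With $\lambda_k=\varphi(z_k)$, it follows that $D_k:=W(\lambda_k)-\mathbb E_kW(\lambda_{k+1})\ge0$.

On $E_k(t)$, the function $W(\lambda)+|\lambda-\lambda_k|^2/(64t^2)$ is superharmonic on $\{d(\lambda,\lambda_k)\le\frac12\}$. The path $\varphi(Z_s)$ stays in this disc during the step, so optional stopping gives
$$\mathbb E_k|\lambda_{k+1}-\lambda_k|^2\le64t^2D_k\quad\text{on }E_k(t).$$
If such a step ends by (I), then $|\lambda_{k+1}-\lambda_k|\ge\rho(z_k)/4\ge t/8$. Chebyshev's inequality and (9) now give
$$\tfrac12\mathbf 1_{E_k(t)}\le64^2D_k+\mathbb P_k(A_k\setminus A_{k+1}).$$
Apply $\mathbb E_j$ and sum over $k\ge j$. Both terms on the right telescope, which proves (10).

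It follows that $\tau_k\to T$ almost surely. Indeed, if $\sup\tau_k<T$, then every $A_k$ occurs and $\inf\rho(z_k)>0$. This event has probability zero, by (10) with $t=2^{-l}$, $l\ge0$.

*Step 4: the measure.* Define a positive measure on $\overline{\mathbb D}$ by
$$\sigma=\sum_k\mathbb E\big[\mathbf 1_{A_k}\rho(z_k)(\delta_{z_k}+\delta_{z_{k+1}})\big].$$
Fix $B=B(\zeta,r)$ with $\zeta\in\mathbb T$, and let $J$ be the first $k$ with $z_k\in B$. The harmonic measure of $\mathbb T\cap2B$ is bounded below by an absolute constant at points of $B$, and it is $O(r)$ at $0$. Hence $\mathbb P(J<\infty)\lesssim r$.

The $k$th term can charge $B\cap\{\rho\le t\}$ only if $k\ge J-1$ and, by (8), $\rho(z_k)\le3t$. Using (10) on each event $\{J=j\}$, we obtain
$$\sigma(B\cap\{\rho\le t\})\le2\sum_{l\ge0:\ 2^{-l}\le6t}2^{-l}\,\mathbb E\Big[\mathbf 1_{\{J<\infty\}}\Big(1+\sum_{k\ge J}\mathbf 1_{E_k(2^{-l})}\Big)\Big]\lesssim tr .$$
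In particular, $\sigma$ is finite. By (8), the complex measure
$$\nu=\sum_k\mathbb E\big[\mathbf 1_{A_k}(e_k'z_{k+1}\delta_{z_{k+1}}-e_kz_k\delta_{z_k})\big]$$
is well defined and satisfies $|\nu|\le162K\sigma$. So it obeys the estimate in (d).

Finally, let $h$ be a polynomial and put $H=zh$. Optional stopping, applied to each of the countably many possible polynomials $g_{z_k}H$, gives $\mathbb E_k(g_{z_k}H)(z_{k+1})=(g_{z_k}H)(z_k)$ on $A_k$. Since $H(0)=0$ and $\tau_k\to T$, bounded convergence yields
$$\int h\,d\nu=\sum_k\mathbb E\big[(\Psi H)(z_{k+1})-(\Psi H)(z_k)\big]=\mathbb E\,(\beta H)(Z_T)=L(h).$$
This proves (d). ∎

**Remark.** The implication (b)⇒(a) alone has a short proof, which also covers operator-valued symbols. Let $S_1,S_2$ be Hilbert space contractions with $S_1Y=YS_2$. Suppose that $R=\begin{pmatrix}S_1&Y\\0&S_2\end{pmatrix}$ has Kreiss constant $K$. In the identity
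$$(1-\alpha S_1)^{-1}\big[\alpha Y(1-\alpha S_2)^{-2}\big](1-\alpha S_2)^{-1}=\sum_{n\ge1}\binom{n+2}3\alpha^nYS_2^{n-1},$$
the middle factor has norm at most $K/(1-|\alpha|)$. Extract the $n$th coefficient on $|\alpha|=r$, and apply the Cauchy–Schwarz inequality and Parseval's identity to the outer factors. This gives $\binom{n+2}3r^n\|YS_2^{n-1}\|\le K(1-r)^{-2}$. With $r=n/(n+1)$ we get $\|R^n\|\le1+6eK$. The examples in [8] show that the intertwining relation cannot be dropped.

## 4. Proof of Theorem 2

Put $d\Lambda=\log|z|^{-2}\,dA$. For $\Phi$ smooth on $\overline{\mathbb D}$, Green's formula reads $\int\partial\bar\partial\Phi\,d\Lambda=\int\Phi\,d\omega_0-\Phi(0)$. In particular, $\int|u'|^2d\Lambda\le\|u\|_2^2$ for $u\in H^2(\mathbb C^N)$.

The key estimate combines the Leibniz rule, as in the classical case, with a Laplacian computation in the style of Uchiyama's lemma.

**Lemma 6.** *Let $P$ be a holomorphic $N\times N$ matrix function on $\mathbb D$ with $\|P\|_\infty\le1$. Let $u\in H^2(\mathbb C^N)$ and $w=P'(\varphi)u$. Then $\rho|w|\le|u|$ and*
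$$\int\rho^2|w'|^2\,d\Lambda\le82\|u\|_2^2 .$$

*Proof.* The first assertion follows from (3). For the second, by dilation and Fatou's lemma, we may assume that $\varphi$ and $u$ are holomorphic near $\overline{\mathbb D}$ and that $\|\varphi\|_\infty<1$.

Since $\varphi'w=(P(\varphi)u)'-P(\varphi)u'$, we have $\int|\varphi'w|^2d\Lambda\le4\|u\|_2^2$. Also
$$|\bar\partial(\rho^2)|\le2\rho|\varphi'|,\qquad\partial\bar\partial(\rho^2)=2|\varphi'|^2(|\varphi|^2-\rho)\ge-2|\varphi'|^2 .$$
Therefore
$$\partial\bar\partial(\rho^2|w|^2)\ge\rho^2|w'|^2-4\rho|w'||\varphi'w|-2|\varphi'w|^2\ge\tfrac12\rho^2|w'|^2-10|\varphi'w|^2 .$$
By Green's formula and $\rho|w|\le|u|$, the integral of the left side against $\Lambda$ is at most $\|u\|_2^2$. The lemma follows. ∎

For $h\in H^2$ we have
$$L(h)=f(0)h(0)+\int_{\mathbb D}\overline{F''}\,h'\,\big(\log|z|^{-2}-1+|z|^2\big)\,dA .$$
Indeed, for $h=z^n$ with $n\ge1$ this is the identity $\int_0^1s^{n-1}(\log\frac1s-1+s)\,ds=\frac1{n^2(n+1)}$. Moreover, $0\le\log\frac1s-1+s\le(1-s)\log\frac1s$, and $G:=(1-|z|^2)|F''|$ belongs to $L^2(\Lambda)$. So the formula extends to $H^2$ by continuity, and
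$$|L(h)|\le|f(0)h(0)|+\int G|h'|\,d\Lambda .\tag{11}$$

The hypotheses of (a) and (b) remain valid with $G^2\Lambda$ in place of $\mu_F$. The two measures are comparable on $|z|\ge\frac12$, while on $|z|<\frac12$ the measure $G^2\Lambda$ is finite and $\rho$ is bounded below.

**(a)** Let $u,v$ be polynomials of $H^2$ norm at most $1$. Apply (11) to $h=(\varphi^nu)(\varphi^nv)$. The Leibniz rule, the Cauchy–Schwarz inequality and (4) give
$$|L(\varphi^{2n}uv)|\le|f(0)||\varphi(0)|^{2n}+\|G\varphi^nu\|_{L^2(\Lambda)}+\|G\varphi^nv\|_{L^2(\Lambda)}\lesssim\frac1n .$$
Since $\|XM_\varphi^n\|$ is nonincreasing in $n$, the operator $\Gamma$ is power bounded.

If $f'\in\mathcal B$, then $F'\in\mathcal B$, so $d\mu_F\lesssim(1-|z|)\,dA$. By (3), $\{\rho\le t\}\subset\{1-|z|\le Ct\}$. This gives the hypothesis.

**(b)** Take $P,u,v$ as in (2), all of norm at most $1$, and put $w=P'(\varphi)u$. By (11), Lemma 6 and Carleson's theorem,
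$$\begin{aligned}|L(w\cdot v)|&\le\frac{|f(0)|}{\rho(0)}+\int\frac G\rho\big(|v|\,\rho|w'|+|u||v'|\big)\,d\Lambda\\&\le\frac{|f(0)|}{\rho(0)}+C\,\|\rho^{-2}G^2\Lambda\|_C^{1/2},\end{aligned}$$
with $C$ absolute. This proves (2).

If $f'\in BMOA$, then $F'\in BMOA$. By (3), $\rho^{-2}d\mu_F\lesssim|F''|^2(1-|z|^2)\,dA$, which is Carleson.

**(c)** Let $\|p\|_\infty\le1$, $u\in H^2$ and $w=p'(\varphi)u$. Then $(V_\varphi p)''u=w'-p'(\varphi)u'$. Lemma 6 and (3) give
$$\int|u|^2|(V_\varphi p)''|^2(1-|z|^2)^3dA\lesssim\int\rho^2|(V_\varphi p)''u|^2\,d\Lambda\lesssim\|u\|_2^2 .$$
So $|(V_\varphi p)''|^2(1-|z|^2)^3dA$ has uniformly bounded Carleson norm. Since $V_\varphi p(0)=0$ and $|(V_\varphi p)'(0)|\le1/\rho(0)$, the result follows. ∎

## 5. Proof of Theorem 3

We use Aleksandrov's inequality for one-component inner functions ([1]; see also [3, Theorem 1.3(a)]). There is $C_0$ such that
$$\frac{|1-\overline{\varphi(a)}\varphi(z)|}{|1-\bar az|}\le C_0\,\frac{1-|\varphi(a)|^2}{1-|a|^2}\qquad(a,z\in\mathbb D).\tag{12}$$

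### 5.1. Local coordinates

Fix $\varepsilon>0$ with $\varepsilon<\min_{|z|\le0.99}\rho(z)$ and $(1+25C_0)\varepsilon\le\frac12$. For each $a$ with $\rho(a)=\varepsilon$, put
$$\delta=1-|a|,\qquad\theta_a(w)=\frac a{|a|}\,\frac{w+|a|}{1+|a|w},\qquad\psi_a=\varphi\circ\theta_a,$$
$$B_a=B(a/|a|,\delta),\qquad Q_a=5B_a\cap\mathbb D .$$
All constants in this section are independent of $a$.

We have $\delta<0.01$ and $1-\bar a\theta_a(w)=(1-|a|^2)/(1+|a|w)$. So (12) gives
$$|\psi_a(w)-\psi_a(0)|\le|1-\overline{\psi_a(0)}\psi_a(w)|\le \frac{C_0\varepsilon}{|1+|a|w|} .$$
Thus $|\psi_a(w)|\ge\frac12$ whenever $w\in\mathbb D$ and $|1+w|\ge\frac1{20}$. Being inner, $\psi_a$ extends by reflection to the $\frac1{100}$-neighbourhood of the arc
$$\gamma=\{\zeta\in\mathbb T:|1+\zeta|\ge\tfrac1{10}\}.$$
On that neighbourhood $|\psi_a|\le2$. By (3) applied to $\psi_a$, we have $|\psi_a'|\ge\varepsilon/4$ on $\gamma$.

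If $z=\theta_a(w)\in Q_a$, then $|1-\bar az|\le6\delta$. Hence $w$ lies in $\Omega=\{w\in\mathbb D:|1+w|\ge\frac14\}$. On $\Omega$, the map $\theta_a$ multiplies distances by a factor comparable to $\delta$, and
$$|\theta_a'|\asymp\delta,\qquad|\theta_a''|\lesssim\delta,\qquad\rho(\theta_a(w))\asymp1-|w|\asymp\frac{1-|\theta_a(w)|}\delta .\tag{13}$$
The lower bound for $\rho$ comes from (3) for $\psi_a$. The upper bound comes from the uniform bound on $\psi_a'$ near $\gamma$.

For every positive measure $\sigma$ on $\mathbb D$,
$$\|\mathbf 1_{\{\rho<\varepsilon\}}\sigma\|_C\lesssim\sup_a\|\mathbf 1_{Q_a}\sigma\|_C .\tag{14}$$
To see this, note first that the discs $B_a$ cover $\{z\in\mathbb D:\rho(z)<\varepsilon\}$: choose $a$ on the segment $[0,z]$. Now fix $B=B(\zeta,r)$ and consider the discs $B_a$ that meet it. If one of them has radius at least $r$, then $B\cap\mathbb D\subset Q_a$. Otherwise they all lie in $3B$, and Vitali's lemma gives a disjoint subfamily whose fivefold dilates cover their union. The radii in this subfamily sum to $O(r)$, because the centres lie on $\mathbb T$. This proves (14).

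### 5.2. Proof of (a)

Assume the pointwise estimate. By (13), on $Q_a$ we have $d\mu_F\lesssim\delta^{-2}(1-|z|)\,dA$, and $\rho\le t$ forces $1-|z|\lesssim t\delta$. Hence $\|\mathbf 1_{Q_a\cap\{\rho\le t\}}\mu_F\|_C\lesssim t^2$. By (14), the hypothesis of Theorem 2(a) holds for $t<\varepsilon$. For $t\ge\varepsilon$ it holds because $\mu_F$ is Carleson.

Conversely, let $\Gamma$ be power bounded and take $\nu$ from Theorem 1(d). Since $\varphi$ is inner, $\nu$ is carried by $\mathbb D$. We have
$$\overline{F''(z)}=\int\frac{2\xi}{(1-\bar z\xi)^3}\,d\nu(\xi).$$
On $S_j=\{\xi\in\mathbb D:|1-\bar z\xi|\le2^j(1-|z|)\}$, inequality (12) gives $\rho(\xi)\le2|1-\overline{\varphi(z)}\varphi(\xi)|\lesssim2^j\rho(z)$. Also, $S_j$ lies in a disc of radius $2^{j+1}(1-|z|)$ centred on $\mathbb T$. Thus $|\nu|(S_j)\lesssim4^j\rho(z)(1-|z|)$, and
$$|F''(z)|\lesssim\sum_{j\ge0}\frac{|\nu|(S_j)}{8^j(1-|z|)^3}\lesssim\frac{\rho(z)}{(1-|z|)^2}.$$

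### 5.3. Proof of (b)

By Theorem 2(b), it remains to show that polynomial boundedness makes $\rho^{-2}\mu_F$ Carleson. We do this by localizing to the classical case.

For $b\in L^\infty(\mathbb T)$ and a holomorphic self-map $\psi$ of $\mathbb D$, put
$$[b]_\psi=\sup\Big\{\Big|\frac1{2\pi i}\oint b\,p'(\psi)h\,d\zeta\Big|:\ p\text{ a polynomial},\ \|p\|_\infty\le1,\ \|h\|_{H^1}\le1\Big\}.$$
By approximation, we may also allow any holomorphic $p$ with $p'$ continuous on $\overline{\mathbb D}$. Our assumption is that $[\beta]_\varphi<\infty$.

The Aleksandrov–Peller theorem [2] says that polynomial boundedness of $\Gamma_{f,\mathrm{id}}$ implies $f'\in BMOA$. With the closed graph theorem, it gives
$$\big\|\,|\bar\partial^2\mathcal P[b]|^2(1-|w|^2)\,dA\big\|_C\lesssim[b]_{\mathrm{id}}^2,\tag{15}$$
where $\mathcal P$ denotes the Poisson integral.

**Lemma 7.** *For $\chi\in C^4(\mathbb T)$ we have $[\chi b]_\psi\le C\|\chi\|_{C^4}([b]_\psi+\|b\|_\infty)$, where $C$ depends only on $|\psi(0)|$.*

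*Proof.* For a disc automorphism $\theta$ we have $(p\circ\theta)'(\psi)=p'(\theta\circ\psi)\,\theta'(\psi)$, and $\theta'(\psi)$ is invertible in $H^\infty$. So $[\,\cdot\,]_{\theta\circ\psi}\asymp[\,\cdot\,]_\psi$, and we may assume that $\psi(0)=0$.

Clearly $[\zeta^kb]_\psi\le[b]_\psi$ for $k\ge0$. Now let $k\ge1$, and let $p=\sum c_j\lambda^j$ satisfy $\|p\|_\infty\le1$. Write $p'=r+\lambda^kq'$, where
$$r=\sum_{j=1}^kjc_j\lambda^{j-1},\qquad q=\sum_{j>k}\Big(1+\frac k{j-k}\Big)c_j\lambda^{j-k}.$$
Since $\sum|c_j|^2\le1$, we have $\|r\|_\infty\le k^2$ and $\|q\|_\infty\le(k+2)+2k\le5k$. On $\mathbb T$,
$$\bar\zeta^kp'(\psi)=\bar\zeta^kr(\psi)+(\psi/\zeta)^kq'(\psi),$$
and $\psi/\zeta$ lies in the unit ball of $H^\infty$. Hence $[\bar\zeta^kb]_\psi\le k^2\|b\|_\infty+5k[b]_\psi$. Summing the Fourier series of $\chi$ finishes the proof. ∎

Fix $a$ with $\rho(a)=\varepsilon$, and put $b=\beta\circ\theta_a$ and $\psi=\psi_a$. The map $h\mapsto(h\circ\theta_a)\theta_a'$ is an isometry of $H^1$ onto itself, so $[b]_\psi=[\beta]_\varphi$.

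Fix a smooth function $\chi$ on $\mathbb T$, supported in $\gamma$ and equal to $1$ where $|1+\zeta|\ge\frac18$. We claim that
$$[\chi b]_{\mathrm{id}}\lesssim1.\tag{16}$$

Let $\zeta_0\in\gamma$. The uniform bounds on $\psi$ in §5.1 and the inverse function theorem give $s>0$, independent of $a$ and $\zeta_0$, with the following property. If $D$ is the open disc of radius $s$ centred at $\psi(\zeta_0)$, then $\psi$ has a holomorphic inverse branch $\eta$ on $3D$ with $\eta(\psi(\zeta_0))=\zeta_0$. The set $\eta(D)$ contains an arc $\gamma_0$ of fixed length centred at $\zeta_0$. Since the reflected function satisfies $|\psi|>1$ outside $\overline{\mathbb D}$, the branch $\eta$ maps $3D\cap\overline{\mathbb D}$ into $\overline{\mathbb D}$.

Choose $\chi_0\in C_c^\infty(3D)$ with $0\le\chi_0\le1$, $\chi_0=1$ on $2D$ and $|\nabla\chi_0|\lesssim1/s$. Given a polynomial $q$ with $\|q\|_\infty\le1$, we use Vitushkin's localization and set
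$$p(\lambda)=\frac1{2\pi i}\oint_{\mathbb T}\frac{\chi_0(\xi)q(\eta(\xi))}{\xi-\lambda}\,d\xi\qquad(\lambda\in\mathbb D).$$
As the Cauchy integral of a smooth function, $p$ is smooth on $\overline{\mathbb D}$. By the Cauchy–Green formula,
$$p=\chi_0\cdot(q\circ\eta)+e,\qquad e(\lambda)=\int_{\mathbb D}\frac{\bar\partial\chi_0(\xi)\,q(\eta(\xi))}{\xi-\lambda}\,dA(\xi).$$
Thus $\|p\|_\infty\lesssim1$, the function $e$ is holomorphic on $2D$, and $|e'|\lesssim1$ on $D$.

On $\gamma_0$ we have $q'=\psi'\,(p'(\psi)-e'(\psi))$. For smooth $\chi_1$ supported in $\gamma_0$, Lemma 7 therefore gives
$$[\chi_1b]_{\mathrm{id}}\lesssim[\chi_1\psi'b]_\psi+\|\chi_1b\|_\infty\lesssim\|\chi_1\|_{C^4}.$$
A fixed finite partition of unity now proves (16).

Let $F_a=F\circ\theta_a$. Then
$$\overline{F_a''}=\bar\partial^2\mathcal P[\chi b]+\bar\partial^2\mathcal P[(1-\chi)b].$$
The last term is uniformly bounded on $\Omega$, because the support of $1-\chi$ is at distance at least $\frac18$ from $\Omega$. By (15), (16) and the Möbius invariance of $BMOA$, the measures
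$$d\sigma_a=\mathbf 1_\Omega\big(|F_a''|^2+|F_a'|^2\big)(1-|w|^2)\,dA$$
have uniformly bounded Carleson norms.

We have $F''(\theta_a)(\theta_a')^2=F_a''-F_a'\theta_a''/\theta_a'$. So (13) and a change of variables give
$$\int_E\rho^{-2}\,d\mu_F\lesssim\delta\,\sigma_a(\theta_a^{-1}E)\qquad(E\subset Q_a).$$
If $E=Q_a\cap B(\zeta,r)$, then $\theta_a^{-1}E$ lies in a disc of radius $O(r/\delta)$ centred on $\mathbb T$. Hence $\|\mathbf 1_{Q_a}\rho^{-2}\mu_F\|_C\lesssim1$.

By (14), $\rho^{-2}\mu_F$ is Carleson on $\{\rho<\varepsilon\}$. On the complement it is at most $\varepsilon^{-2}\mu_F$, which is also Carleson. ∎

## 6. Proofs of Theorem 4 and Corollary 5

**Lemma 8.** *Suppose that $\hat f(n)=\int_{\mathbb D}z^n\,d\nu$ for all $n\ge0$, and that $\rho^{-1}|\nu|$ is Carleson. Then $\Gamma$ is similar to a contraction.*

*Proof.* By (3), $|L(P'(\varphi)u\cdot v)|\le\|P\|_\infty\int|u||v|\rho^{-1}d|\nu|$. The Cauchy–Schwarz inequality and Carleson's theorem give (2). ∎

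**Proof of Theorem 4.** By Lemma 8, it suffices to show that the Kreiss condition makes $\rho^{-1}\mu$ Carleson. Let $k_a$ be the normalized reproducing kernel of $H^2$. Since $\langle Xu,u\rangle=\int|u|^2d\mu$ for $u\in H^2$, estimate (6) gives
$$\int|\kappa_ak_a|^2\,d\mu\le4\|XM_{\kappa_a}\|\lesssim\rho(a).$$
For $j\ge0$, take $a=\pm(1-2^{-j})$, and let $I$ be the interval between $a$ and $\pm(1-2^{-j-1})$. For $x\in I$ we have $d(x,a)\le\frac12$ and $|k_a(x)|^2\gtrsim2^j$. By the Schwarz–Pick lemma and (5), $|\kappa_a(x)|\ge\frac14$ and $\rho(x)\asymp\rho(a)$. Thus $\int_I\rho^{-1}d\mu\lesssim2^{-j}$. Summing over dyadic intervals proves the Carleson condition. ∎

**Proof of Corollary 5.** If $\varphi$ is a finite Blaschke product, then $\rho\asymp1-|z|^2$. By Theorem 3(a), power boundedness is equivalent to $F'\in\mathcal B$, that is, to $f'\in\mathcal B$.

Otherwise $\varphi$ is not a proper map, so there are points $a_n$ with $|a_n|\to1$ and $\inf\rho(a_n)>0$. Passing to a subsequence, we may assume that $(a_n)$ is interpolating. Then $\nu=\sum(1-|a_n|^2)\delta_{a_n}$ is Carleson, so its moments define a function $f\in BMOA$. By Lemma 8, $\Gamma_{f,\varphi}$ is similar to a contraction.

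Let $b_n$ be the Blaschke product with zeros $a_j$, $j\ne n$. Then
$$\|Xk_{a_n}\|\ge|L(b_nk_{a_n}^2)|=|b_n(a_n)|\ge c>0 .$$
Since $k_{a_n}\to0$ weakly, $X$ is not compact. If $f'$ were in $\mathcal B$, then $f$ would be continuous on $\overline{\mathbb D}$ and $X$ would be compact. Hence $f'\notin\mathcal B$. ∎
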